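\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\G}{\mathbb G}
\newcommand{\bH}{\mathbb H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbf P}
\newcommand{\n}{\mathbf n}
\newcommand{\Pf}{\mathbf{Pf}}
\newcommand{\ep}{\varepsilon}
\newcommand{\lr}{\leftrightarrow}

\title{Emergent planarity without symmetry\\ in two-dimensional Ising models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aizenman, Duminil-Copin, Tassion and Warzel showed that the critical boundary correlations of a finite-range Ising ferromagnet in the half-plane are asymptotically Pfaffian, provided the couplings have all the symmetries of $\Z^2$. We prove this for every doubly periodic finite-range ferromagnet, with no further symmetry. When the phase transition is continuous, we also obtain the Pfaffian structure uniformly over simply connected domains, with no smoothness assumption on the boundary. The main step is a construction of circuits in the critical random-cluster model which uses neither planarity nor reflections.
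\end{abstract}

\section{Introduction}

\subsection{Outline}

On a planar graph, the correlations of Ising spins lying on one face are Pfaffians of their two-point function. This was found by Groeneveld, Boel and Kasteleyn \cite{GBK}, and random current proofs appear in \cite{Lis,ADTW}. Van Engelenburg, Heeney and Lis \cite{EHL} recently showed that the exact identity essentially characterizes planar Ising models.

Universality suggests that the identity reappears at large distances in critical non-planar models. Aizenman, Duminil-Copin, Tassion and Warzel \cite[Theorem 1.2]{ADTW} proved this in the half-plane, for finite-range ferromagnetic couplings on $\Z^2$ which are invariant under translations and under reflections in the axes and diagonals. The reflections are used twice in their proof. They underlie a Russo--Seymour--Welsh argument in the bulk, and a Messager--Miracle-Sol\'e inequality near the boundary. The second use is also what confines the result to the half-plane.

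More is known for weak perturbations of the nearest-neighbor model. Cava, Giuliani and Greenblatt \cite{CGG} computed the scaling limit of their boundary correlations, and bulk correlations are treated in \cite{OAI}. Here the interaction is not assumed to be weak. We remove the symmetry assumption, and we reduce the case of general domains to the continuity of the phase transition.

\subsection{The model -- definition and notation}

Let $V\subset\R^2$ be a locally finite set, invariant under a lattice of translations $\mathbb L\simeq\Z^2$. Throughout, the couplings $(J_{x,y})_{x,y\in V}$ are
\begin{itemize}
\item[(i)] ferromagnetic: $J_{x,y}\ge0$;
\item[(ii)] of finite range $R$, and such that the graph $\G$ with edges $\{xy:J_{x,y}>0\}$ is connected;
\item[(iii)] periodic: $J_{x+v,y+v}=J_{x,y}$ for $v\in\mathbb L$.
\end{itemize}
This covers, for instance, $\Z^2$ with unequal couplings on the two diagonals, and slabs $\Z^2\times\{1,\dots,k\}$ with arbitrary periodic finite-range couplings. Edges are drawn as segments, and subgraphs are identified with their drawings.

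For a subgraph $H$ of $\G$, let $\langle\cdot\rangle_H$ be the Ising state with free boundary conditions and weights $\exp(\beta\sum_{xy\in H}J_{x,y}\sigma_x\sigma_y)$. Let $\phi_H$ be the corresponding free random-cluster measure. For infinite $H$, both are defined as limits. We write
\[
S^H_A:=\Big\langle\prod_{x\in A}\sigma_x\Big\rangle_H,\qquad S^H_{xy}:=\langle\sigma_x\sigma_y\rangle_H ,
\]
and we denote by $\beta_c$ the threshold for spontaneous magnetization on $\G$.

\subsection{Pfaffian structure of the boundary correlations}

Our main result is the following.

\begin{theorem}\label{thm:half}
Let $J$ satisfy (i)--(iii). Suppose that $\mathbb L$ contains a non-zero horizontal vector, and that the subgraph $\bH$ induced by the closed upper half-plane is connected. Fix $\beta\ge\beta_c$, $n\ge1$ and $h\ge0$. If $X=\{x_1,\dots,x_{2n}\}$ consists of vertices of $\bH$ of height at most $h$, labeled from left to right, then
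\[
S^{\bH}_X=\Pf\big([S^{\bH}_{x_ix_j}]_{i<j}\big)\,[1+o(1)]\qquad\text{as }\min_{i\ne j}|x_i-x_j|\to\infty .
\]
\end{theorem}

The case of interest is $\beta=\beta_c$. Theorem 1.2 of \cite{ADTW} is the case in which $V=\mathbb L=\Z^2$ and $J$ has the symmetries of the square.

We turn to other domains. Fix constants $r>R$ and $r'$. A \emph{domain} is a pair $(\Omega,H)$, where $\Omega$ is the closed region bounded by a simple polygon and $H$ is a connected subgraph of $\G$ drawn in $\Omega$. The \emph{depth} of a point of $\Omega$ is its distance to $\partial\Omega$. We require that $H$ be a faithful discretization of $\Omega$:
\begin{itemize}
\item[(D1)] $H$ contains every edge of $\G$ drawn in $\Omega$ at depth more than $r$;
\item[(D2)] two vertices of $H$ which lie in a connected subset of $\Omega$ of diameter at most $10r$ are joined by a path of at most $r'$ edges of $H$.
\end{itemize}
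For example, let $V=\Z^2$ with positive nearest-neighbor couplings. Then every self-avoiding lattice polygon, with all the edges drawn in the region it bounds, is a domain, and $r,r'$ depend only on $R$.

\emph{Marked points} are vertices $x_1,\dots,x_{2n}$ of $H$ of depth at most $r$, together with nearest points $\bar x_1,\dots,\bar x_{2n}$ of $\partial\Omega$ which are distinct and cyclically ordered. For $y\in\Omega$, set
\[
D(y,L):=\text{the connected component of $y$ in }\{z\in\Omega:|z-y|\le L\}.
\]
The \emph{separation} of the marked points is the supremum of those $L$ such that, for every $y\in\Omega$, at least $2n-1$ of them lie in one component of $\Omega\setminus D(y,L)$. It plays the role of the minimal distance, and also accounts for bottlenecks.

\begin{theorem}\label{thm:dom}
Let $J$ satisfy (i)--(iii) and let $\beta=\beta_c$. Assume that
\begin{equation}\label{eq:C}
\phi_\G\text{ has no infinite cluster,}\tag{C}
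\end{equation}
as is the case if the spontaneous magnetization vanishes at $\beta_c$. For every $n$ and $\ep>0$ there exists $L$ such that, in every domain and for all marked points with separation at least $L$,
\[
\big|S^H_X-\Pf\big([S^H_{x_ix_j}]_{i<j}\big)\big|\le\ep\,S^H_X .
\]
\end{theorem}

In particular, the theorem applies when the boundary curves, rescaled by a factor tending to zero, converge uniformly to an arbitrary Jordan curve and the marked points have distinct limits. We do not prove \eqref{eq:C}. Theorem~\ref{thm:half} does not assume it.

\subsection{Proof idea}

As in \cite{ADTW}, the Pfaffian relation can fail only when two paths of a random current cross without being connected in the sum of two currents. Such events are ruled out by circuits around the crossing. We say that a circuit \emph{surrounds} $z$ if its winding number about $z$ is odd. Let $\mathbb A_z(\ell,\ell')$ be the subgraph of the edges drawn in $\{x:\ell<|x-z|<\ell'\}$.

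\begin{theorem}\label{thm:circ}
Let $J$ satisfy (i)--(iii) and let $\beta\ge\beta_c$. For every $\ell>0$,
\[
\lim_{\ell'\to\infty}\ \inf_{z\in\R^2}\ \phi_{\mathbb A_z(\ell,\ell')}[\text{some open circuit surrounds }z]=1 .
\]
\end{theorem}

Crossing estimates such as those of \cite[Section 5]{ADTW} or \cite{KT} combine a crossing with its mirror images, which are not available here. Instead we work slightly below the critical point, where the two-point function selects a parallelogram. Independent current paths at the scale of this parallelogram, translated at random, form chains which can be steered in any direction. The switching lemma turns such a chain into a crossing.

Near the boundary, circuits of the domain are of no help. There we switch with an auxiliary current on a larger graph, whose circuits cut across the boundary.

\paragraph{Organization of the paper.}
Section~\ref{sec:rc} collects the graphical representations. Section~\ref{sec:main} derives Theorems~\ref{thm:half} and~\ref{thm:dom} from Theorem~\ref{thm:circ}, which is proved in Section~\ref{sec:circ}. Section~\ref{sec:disc} lists open questions, and the appendix contains a gluing lemma.

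\section{Random currents and the coupled percolation models}\label{sec:rc}

In this section $H$ is finite. Sets of sources are always understood modulo $2$.

\subsection{Standard facts}

By Griffiths' inequalities, $S^H_A$ increases with $H$ and $\beta$, and $S_A^HS_B^H\le S^H_{A\Delta B}$. The Gaussian inequality \cite{New,Aiz} states that, for $x\in A$,
\begin{equation}\label{eq:gauss}
S_A^H\le\sum_{x'\in A\setminus\{x\}}S^H_{xx'}\,S^H_{A\setminus\{x,x'\}} .
\end{equation}
By iteration, every correlation is at most the sum over pairings of products of two-point functions.

Let $\bP_H^A$ be the law of the random current $\n$ on $H$ with sources $A$. Connections in a current use the edges on which it is positive. Its odd part $\eta$ is a subgraph whose set $\partial\eta$ of odd-degree vertices is $A$, with law proportional to $t(\eta):=\prod_{e\in\eta}\tanh(\beta J_e)$. Given $\eta$, the other edges carry positive current independently, with probabilities $1-1/\cosh(\beta J_e)$. We call this \emph{sprinkling}.

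Let $\mathcal F_B$ be the event that every cluster contains an even number of points of $B$. We use the switching lemma for two graphs $H\subset H'$ \cite{Aiz,ADS} in the form
\begin{equation}\label{eq:sw}
S^H_A\,S^{H'}_{A'}\ \bP_H^A\otimes\bP_{H'}^{A'}\big[(\n+\n')|_H\in\mathcal F_B\big]\le S^H_{A\Delta B}\,S^{H'}_{A'\Delta B}.
\end{equation}
It is obtained by exchanging the two currents along a subgraph of $(\n+\n')|_H$ with sources $B$. Equality holds when $H=H'$ and $A'=\emptyset$.

The measure $\phi_H$ satisfies the FKG inequality, has finite energy, and increases with $H$ and $\beta$. Its infinite-volume limits are tail trivial \cite{Gri}. One has $S_A^H=\phi_H[\mathcal F_A]$. Finally, $\eta$ can be sampled by drawing $\omega$ from $\phi_H[\,\cdot\,|\mathcal F_A]$ and then choosing a uniform subgraph of $\omega$ with sources $A$; see \cite{GJ} and \cite[Theorem 3.2]{ADTW}.

\subsection{Weights of clusters}

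Let $Z_H:=\sum_{\partial\eta=\emptyset}t(\eta)$. For a subgraph $K$ of $H$, let $H\setminus K$ be obtained by deleting the vertices of $K$, and set
\[
\rho_H(K):=t(K)\,Z_{H\setminus K}/Z_H .
\]
If $\partial K$ is the set of points of $A$ which are vertices of $K$, then
\begin{equation}\label{eq:cl}
S_A^H\,\bP_H^A[K\text{ is a union of clusters of }\eta]=\rho_H(K)\,S^{H\setminus K}_{A\setminus\partial K}.
\end{equation}
On this event, the rest of $\eta$ is distributed as under $\bP_{H\setminus K}^{A\setminus\partial K}$.

Adding an edge $xy$ to $H$ multiplies $Z_H$ by $1+\tanh(\beta J_{x,y})S^H_{xy}$, which increases with $H$. Hence $\rho_H(K)$ decreases with $H$, to a limit $\rho_\G(K)$. For vertex-disjoint $K,K'$ we have $\rho_H(K\cup K')=\rho_H(K)\rho_{H\setminus K}(K')$. Therefore, for vertex-disjoint subgraphs $K_1,\dots,K_k$ of $H$,
\begin{equation}\label{eq:attr}
\rho_H(K_1\cup\dots\cup K_k)\ge\prod_j\rho_\G(K_j).
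\end{equation}

For connected $H$, define
\[
\lambda_H(y;x,x'):=S^H_{xy}S^H_{yx'}/S^H_{xx'} .
\]
By \eqref{eq:sw}, $S_A\bP^A[x\lr y]\le S_{xy}S_{A\Delta\{x,y\}}$ on any graph. Together with \eqref{eq:gauss} and Griffiths' inequalities, this gives, for $H_0\subset H$ and $x\in A$,
\begin{equation}\label{eq:visit}
S^{H_0}_A\,\bP^A_{H_0}[x\lr y]\le S_A^H\sum_{x'\in A\setminus\{x\}}\lambda_H(y;x,x').
\end{equation}

\section{Proof of Theorems~\ref{thm:half} and~\ref{thm:dom}}\label{sec:main}

In this section we fix $\beta\ge\beta_c$ and $n\ge2$, and we assume Theorem~\ref{thm:circ}.

\subsection{Crossings in the bulk}

\begin{proposition}\label{prop:bulk}
For every $\ep>0$ there exists $M_0$ with the following property. Let $H\subset\G$ be finite and contain all edges within distance $M_0$ of a point $z$. Let $\gamma,\gamma'$ be paths of $H$ which pass through $z$ and reach distance $M_0$ from it. Then $\bP_H^\emptyset[\gamma\lr\gamma']\ge1-\ep$.
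\end{proposition}

\begin{proof}
For a finite set of edges $F$, the expectation of $(-1)^{|\eta\cap F|}$ under $\bP_H^\emptyset$ is $\langle\prod_{xy\in F}e^{-2\beta J_{x,y}\sigma_x\sigma_y}\rangle_H$. By the Edwards--Sokal coupling, this is the $\phi_H$-expectation of a product of affine functions of the $\omega_e$, $e\in F$. Hence, as $H$ tends to $\G$, the measure $\bP_H^\emptyset$ converges to a measure $\bP_\G^\emptyset$ which, like $\phi_\G$, is periodic and mixing.

It suffices to show that any two infinite self-avoiding paths are $\bP_\G^\emptyset$-almost surely connected. Indeed, after translation, a sequence of counterexamples would have a subsequence along which self-avoiding subpaths converge to two infinite paths, and their connection is an increasing limit of local events.

Suppose first that $\n$ has an infinite cluster. Sprinkling gives insertion tolerance, so this cluster is unique \cite{BK}. By mixing, it almost surely meets any fixed infinite set of vertices. Thus it joins the two paths.

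Suppose now that all clusters are finite, and fix a point $z$ lying on no edge. Let $\mathsf N$ be the number of clusters of $\eta$ with odd total winding about $z$. Set $f:=(-1)^{\mathsf N}$ if $\mathsf N<\infty$, and $f:=0$ otherwise. Then $f(\eta\Delta\mathcal C)=-f(\eta)$ for every circuit $\mathcal C$ surrounding $z$.

Let $g$ be a local function with $|g|\le1$. Take a subsequential limit of the couplings of $\omega$ and $\eta$. By Theorem~\ref{thm:circ}, with probability as close to $1$ as we wish, $\omega$ contains a surrounding circuit $\mathcal C(\omega)$ in a fixed annulus away from the support of $g$. Replacing $\eta$ by $\eta\Delta\mathcal C(\omega)$ preserves the law and reverses the sign of $fg$. So $fg$ has mean zero for every such $g$, and $f=0$ almost surely.

Hence $\eta$ contains infinitely many disjoint circuits surrounding $z$. All but finitely many of them cross both paths. By sprinkling, one of them is almost surely connected to both.
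\end{proof}

\subsection{A criterion for the Pfaffian structure}

\begin{proposition}\label{prop:crit}
Consider a sequence of domains $(\Omega_N,H_N)$ with marked points whose separation tends to infinity. Suppose that, for every $M$,
\begin{equation}\label{eq:N}
\lim_{L\to\infty}\ \limsup_{N\to\infty}\ \sup\lambda_{H_N}(y;x,x')=0 .
\end{equation}
Here the supremum is over vertices $y$ of depth at most $M$, and distinct marked points $x,x'$ lying in the same component of $\Omega_N\setminus D(y,L)$. Then $|S_X-\Pf([S_{x_ix_j}]_{i<j})|=o(S_X)$.
\end{proposition}

\begin{proof}
We drop the index $N$. Step 1 follows \cite{ADTW}, and Step 2 adapts the flights of \cite[Section 4.4]{ADTW}.

\medskip\noindent\textbf{Step 1: Avoided intersections.}
Let $(\n_1,\n_2)$ have law $\bP_H^X\otimes\bP_H^\emptyset$, and let $\eta_1$ be the odd part of $\n_1$. The equality case of \eqref{eq:sw} gives
\begin{equation}\label{eq:Q}
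S_X-\sum_{l=2}^{2n}(-1)^lS_{x_1x_l}S_{X\setminus\{x_1,x_l\}}
=S_X\,\mathbf E\Big[\sum_{l=1}^{2n}(-1)^{l+1}\mathbb I[x_1\lr x_l\text{ in }\n_1+\n_2]\Big].
\end{equation}
For $i<j<k<l$, let $B_{ijkl}$ be the event that $x_i\lr x_k$ and $x_j\lr x_l$ in $\eta_1$, while $x_i\not\lr x_j$ in $\n_1+\n_2$.

If none of these events occurs, the sum in the expectation vanishes. To see this, pair the marked points within the clusters of $\eta_1$, and draw the pairs as chords of a disc. The endpoints of a connected component of the union of the chords lie in one cluster of $\n_1+\n_2$. An even number of marked points lies between two consecutive endpoints of this component. Their signs therefore alternate and sum to zero.

It thus suffices to show that each $B_{ijkl}$ has probability tending to $0$. The proposition then follows by induction on $n$. This uses the expansion of the Pfaffian along its first row, the bound $S_{x_1x_l}S_{X\setminus\{x_1,x_l\}}\le S_X$, and the fact that the hypotheses pass to subsets of $X$.

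Fix $i<j<k<l$ and $\ep>0$. With $M_0$ from Proposition~\ref{prop:bulk}, set $M:=M_0+2r$ and $M_1:=M+2r$.

\medskip\noindent\textbf{Step 2: Gates.}
\emph{Every path $\gamma$ from $x_i$ to $x_k$ has two vertices of depth at most $M+r$, called its gates, with the following property. Every path $\gamma'$ from $x_j$ to $x_l$ either meets $\gamma$ at a point of depth more than $M$, or has a vertex in $D(z,M_1)$ for a gate $z$.}

List the vertices of $\gamma$ of depth at most $M+r$ in order as $z_0=x_i,\dots,z_m=x_k$. Choose nearest boundary points $\bar z_0=\bar x_i,\dots,\bar z_m=\bar x_k$. For some $t$, the point $\bar z_t$ lies on the open arc between $\bar x_j$ and $\bar x_l$ which contains $\bar x_i$, and $\bar z_{t+1}$ does not. The gates are $z_t$ and $z_{t+1}$.

Extend the part of $\gamma$ between the gates by segments to $\bar z_t$ and $\bar z_{t+1}$. Extend $\gamma'$ by segments to $\bar x_j$ and $\bar x_l$. These two curves in $\Omega$ must meet. If they meet on an edge of $\gamma$ containing neither gate as an endpoint, the meeting point has depth more than $M$, and so lies on $\gamma'$ itself. Otherwise, segments in $\Omega$ of lengths at most $M+r$ and $r$ join the meeting point to a gate and to a vertex of $\gamma'$.

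\medskip\noindent\textbf{Step 3: Gates which cut off a marked point.}
By \eqref{eq:N}, choose $L$ such that the supremum there, for depth $2M_1$, is at most $\ep/M_1^2$ for large $N$. Put $L':=L+M_1$. For large $N$ and any vertex $z$, let $O(z)$ be the component of $\Omega\setminus D(z,L')$ containing at least $2n-1$ marked points. Say that $z$ \emph{cuts off} $x_p$ if $x_p\notin O(z)$.

Among the vertices which cut off $x_p$, choose $z^*$ with $O(z^*)$ minimal for inclusion. Let $W_p$ be the set of vertices in $D(z^*,3L')$. We claim that \emph{every path from another marked point to a vertex $z$ which cuts off $x_p$ visits $W_p$.}

Write $D=D(z,L')$ and $D^*=D(z^*,L')$. If $D$ meets $D^*$, then $z\in W_p$. If $D$ lies in a component of $\Omega\setminus D^*$ other than $O(z^*)$, the path meets $D^*$ and so visits $W_p$. It remains to exclude $D\subset O(z^*)$. In that case a curve from $x_p$ cannot reach $D$ before $D^*$, since $x_p\notin O(z^*)$. So $x_p$ is joined to $D^*$ in $\Omega\setminus D$, and $D^*$ is disjoint from $O(z)$. Then $O(z)\subset O(z^*)\setminus D$, contrary to minimality.

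The vertex $z^*$ has depth at most $L'+r$, since otherwise it would cut off nothing. So the vertices $y\in W_p$ are bounded in number and in depth. For each fixed $L''\ge6L'$, the set $D(y,L'')$ contains $D^*$. Hence, for large $N$, all marked points other than $x_p$ lie in one component of its complement. By \eqref{eq:N}, $\lambda_H(y;x,x')\to0$ uniformly in $y\in W_p$ and in distinct $x,x'\in X\setminus\{x_p\}$.

Let $E$ be the event that, for some $p$, a cluster of $\eta_1$ which contains marked points, but not $x_p$, visits $W_p$. Decompose according to the set $A$ of sources of this cluster, and pick $x_A\in A$. By \eqref{eq:cl}, \eqref{eq:visit} and $S_AS_{X\setminus A}\le S_X$,
\[
\bP_H^X[E]\le\sum_p\sum_{A\not\ni x_p}\sum_{y\in W_p}\frac{S_{X\setminus A}}{S_X}\,S_A\,\bP^A_H[x_A\lr y]\longrightarrow0 .
\]

\medskip\noindent\textbf{Step 4: Conclusion.}
On $B_{ijkl}\setminus E$, let $K$ be the cluster of $x_i$ in $\eta_1$. Choose a path $\gamma\subset K$ from $x_i$ to $x_k$ as a function of $K$. Its gates cut off no point of $X\setminus\partial K$.

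Let $y$ be a vertex in $D(z,M_1)$, where $z$ is a gate. Then $D(y,L)\subset D(z,L')$, so $\lambda_H(y;x_j,x')\le\ep/M_1^2$ for every other $x'\in X\setminus\partial K$. There are $O(M_1^2)$ such $y$. By \eqref{eq:cl} and \eqref{eq:visit}, the probability that $K$ is of this kind and that $\eta_1$ connects $x_j$ to one of these $y$ is at most
\[
\frac1{S_X}\sum_K\rho_H(K)\sum_yS^{H\setminus K}_{X\setminus\partial K}\,\bP_{H\setminus K}^{X\setminus\partial K}[x_j\lr y]
\le Cn\ep\sum_{A\subset X}\frac{S_AS_{X\setminus A}}{S_X}\le C_n\ep .
\]

In the remaining case, Step 2 shows that a path of $\eta_1$ from $x_j$ to $x_l$ meets $\gamma$ at depth more than $M$. By Proposition~\ref{prop:bulk}, the independent current $\n_2$ fails to connect the two paths with probability at most $\ep$. Thus $\limsup_N\bP[B_{ijkl}]\le(C_n+1)\ep$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dom}}

In this subsection we assume \eqref{eq:C}. By Proposition~\ref{prop:crit}, applied to a putative sequence of counterexamples, it is enough to prove the following.

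\begin{proposition}\label{prop:bdry}
For every $\ep>0$ there exists $L$ such that, in every domain, $\lambda_H(y;x,x')\le\ep$ whenever $x\ne x'$ lie in the same component of $\Omega\setminus D(y,L)$.
\end{proposition}

We first transfer circuits from $\omega$ to $\eta$, by the argument of \cite[Section 5.2]{ADTW}.

\begin{lemma}\label{lem:many}
For all $k,\ell,\ep$ there exists $\ell'$ such that the following holds for every $z$ and every finite $H'$ with $\mathbb A_z(\ell,\ell')\subset H'\subset\G$. With $\bP_{H'}^\emptyset$-probability at least $1-\ep$, the graph $\eta$ contains $k$ circuits in $\mathbb A_z(\ell,\ell')$ which surround $z$ and are at mutual distance at least $\ell$.
\end{lemma}

\begin{proof}
Fix a large $m$. The measure $\phi_{H'}$ dominates the free measure of each annulus it contains, and is dominated by $\phi_\G$. By Theorem~\ref{thm:circ} and \eqref{eq:C}, we can therefore choose radii $\ell=\ell_0<\dots<\ell_{4m}=\ell'$, with gaps at least $\ell$, such that with probability at least $1-\ep/2$ each annulus between consecutive radii contains an open surrounding circuit and is crossed by no open path.

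On this event $\omega$ has $m$ clusters inside $\mathbb A_z(\ell,\ell')$, at mutual distance at least $\ell$, each containing a surrounding circuit. The restrictions of $\eta$ to these clusters are independent uniform even subgraphs. Each has odd total winding about $z$ with probability $1/2$, and it then contains a surrounding circuit.
\end{proof}

The next lemma shows that a circuit of $\G$ links two paths inside the domain, even if the circuit itself leaves the domain.

\begin{lemma}\label{lem:rung}
Let $y_1y_2$ be an edge of $H$, let $\ell\ge10r$, and let $D:=D(y_1,\ell'+3r)$. Let $\gamma,\gamma'$ be paths of $H$ from $y_1,y_2$ to two vertices in the same component of $\Omega\setminus D$. Let $\mathcal C\subset\mathbb A_{y_1}(\ell,\ell')$ be a circuit surrounding $y_1$. Then there are at most $2r'$ edges of $H$, within distance $5r+Rr'$ of $\mathcal C$, which together with the edges of $\mathcal C$ belonging to $H$ connect $\gamma$ to $\gamma'$.
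\end{lemma}

\begin{proof}
Join the far ends of $\gamma$ and $\gamma'$ by a polygonal curve in $\Omega\setminus D$. With $\gamma$, $\gamma'$ and the edge $y_1y_2$, it forms a closed curve $\Theta$. Let $W$ be the set of points about which $\Theta$ has odd winding number. Since $\Omega$ is simply connected, $\overline W\subset\Omega$.

Translate $\mathcal C$ by a tiny generic vector, so that it meets $\Theta$ transversally. If it passes through a point of $\gamma\cap\gamma'$, the conclusion follows from (D2), so assume it does not.

Counted with multiplicity, $\gamma$ crosses $\mathcal C$ an odd number of times inside $D$. Indeed, its initial part, up to radius $\ell'+3r$, contributes an odd number, and each later excursion in $D$ contributes an even number. Now consider the maximal open arcs of $\mathcal C$ in $W$. Each one either lies in $D$ with its endpoints or has closure disjoint from $D$. Those in $D$ end on $\gamma\cup\gamma'$, and an odd number of their ends are on $\gamma$. So one of them, $\alpha$, runs from $\gamma$ to $\gamma'$.

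If a point of $\alpha$ is within distance $2r$ of $\Theta$, a shortest segment from it to $\Theta$ lies in $\overline W$, hence in $D$. This segment therefore ends on $\gamma\cup\gamma'$. Let $p$ be the last point of $\overline\alpha$ having such a segment ending on $\gamma$. Let $p'$ be the first point, from $p$ on, having such a segment ending on $\gamma'$.

If $p=p'$, we conclude by (D2). Otherwise the arc from $p$ to $p'$ stays in $W$ at distance at least $2r$ from $\Theta$, so it has depth at least $2r$. By (D1), the edges of $\mathcal C$ along it belong to $H$. Applying (D2) at its two ends finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bdry}]
We first show that for every $\delta>0$ there exists $L_1$ such that
\begin{equation}\label{eq:energy}
S^H_{\{x,x',y_1,y_2\}}/S^H_{xx'}-S^H_{y_1y_2}\le\delta
\end{equation}
whenever $y_1y_2$ is an edge of $H$ and $x\ne x'$ lie in one component of $\Omega\setminus D(y_1,L_1)$.

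Let $\delta'>0$. By \eqref{eq:C}, choose $\ell>10r+2Rr'$ such that each vertex is connected to distance $\ell$ with $\phi_\G$-probability at most $\delta'$. Let $k$ be large, take $\ell'$ from Lemma~\ref{lem:many} with error $\delta'$, and set
\[
L_1:=\ell'+3r,\qquad H':=H\cup\mathbb A_{y_1}(\ell,\ell').
\]
Let $(\n,\n')$ have law $\bP_H^{\{x,x',y_1,y_2\}}\otimes\bP_{H'}^\emptyset$. If $y_1\not\lr y_2$ in $\n$, then $\n$ contains paths from $y_1$ and $y_2$ to $\{x,x'\}$. By Lemma~\ref{lem:rung} and sprinkling, each of the $k$ circuits in the odd part of $\n'$ connects these paths within $H$ with probability at least $c>0$, independently. For $k$ large, $y_1\lr y_2$ in $(\n+\n')|_H$ thus has probability at least $1-2\delta'$. By \eqref{eq:sw},
\[
(1-2\delta')\,S^H_{\{x,x',y_1,y_2\}}\le S^H_{xx'}\,S^{H'}_{y_1y_2}.
\]

Under $\phi_{H'}$, condition on the clusters of the endpoints of the added edges. They contain $y_1$ with probability at most $\delta'$. The rest of the configuration has the free law on a subgraph of $H$. Hence $S^{H'}_{y_1y_2}\le S^H_{y_1y_2}+\delta'$, and \eqref{eq:energy} follows by taking $\delta'$ small.

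Now let $\psi:=\phi_H[\,\cdot\,|x\lr x']$, which dominates $\phi_H$. By the Edwards--Sokal coupling, for $e=y_1y_2$ the difference $\psi[\omega_e]-\phi_H[\omega_e]$ is $\frac12(1-e^{-2\beta J_e})$ times the left side of \eqref{eq:energy}. Take $L=L_1+t+R$. In a monotone coupling, the two configurations then agree on all edges in $D(y,t+R)$, except with probability $Ct^2\delta$. By the FKG inequality,
\[
\lambda_H(y;x,x')\le\psi[y\lr x]\le\phi_\G[y\text{ is connected to distance }t]+Ct^2\delta .
\]
Choose $t$ large and then $\delta$ small.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:half}}

Since $\bH$ is connected and periodic, vertices at bounded distance are joined in $\bH$ by paths of bounded length. So a bounded graph neighborhood in $\bH$ of $[-w,w]\times[0,w]$, together with a slightly larger rectangle resting on the axis, is a domain. Its constants $r\ge h$ and $r'$ do not depend on $w$.

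Consider a sequence $X_N$ whose minimal distance tends to infinity. Choose such domains $H_N$ so large that the separation tends to infinity and $S_A^{H_N}/S_A^\bH\to1$ for all even $A\subset X_N$. If $\phi_\G$ has no infinite cluster, Propositions~\ref{prop:crit} and~\ref{prop:bdry} conclude the proof. Assume from now on that it has one. It is then unique \cite{BK}.

\medskip\noindent\textbf{Case 1: $\phi_\bH$ has no infinite cluster.}
We verify \eqref{eq:N} directly. Since $S^\bH_{xy}\to0$ as $y\to\infty$, we may take $H_N$ so large that \eqref{eq:N} holds for $y$ near the top and lateral sides of the rectangle. It remains to treat $y$ of bounded height.

Fix a vertex $o$ of $\bH$ and a horizontal period $e$, and put $s(k):=S^\bH_{o,o+ke}$. Two paths with interlaced endpoints in $o+\Z e$ come within bounded distance of each other. Sprinkling and \eqref{eq:sw} therefore give a constant $C\ge1$ such that
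\begin{equation}\label{eq:tp}
\frac{s(q+k)}{s(q)}\le C\,\frac{s(q'+k)}{s(q')}\qquad\text{for }k\ge0\text{ and }0\le q\le q' .
\end{equation}
Moreover, $s(q)^{1/q}\to1$. Indeed, the two-point function of $\G$ is bounded below. So for each $k$ there is a vertex $x$, high in $\bH$, with $S^\bH_{x,x+ke}\ge c$, where $c$ does not depend on $k$. Griffiths' inequality then gives $s(q)\ge c_k\,c^{q/k}$.

The geometric means of the ratios $s(q+k)/s(q)$ along progressions of step $k$ thus tend to $1$. By \eqref{eq:tp}, these ratios are at most $C$ for all $q$, and at least $1/(2C)$ for $q\ge q_0(k)$. For $a\ge k$ and $b\ge q_0(k)$, another use of \eqref{eq:tp} gives
\[
s(a)s(b)\le2C\,s(a)s(b+k)\le2C^2s(k)\,s(a+b)\le2C^3s(k)\,s(|a-b|).
\]
Moving a vertex of bounded height to the nearest point of $o+\Z e$ changes two-point functions by a bounded factor. Since $s(k)\to0$, we obtain \eqref{eq:N}, and Proposition~\ref{prop:crit} applies.

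\medskip\noindent\textbf{Case 2: $\phi_\bH$ has an infinite cluster.}
We first check that it is unique, by a variant of \cite{BK}. Otherwise there are infinitely many. By finite energy, some finite connected subgraph is then, with positive probability, entirely open and such that its removal splits its cluster into at least three infinite parts.

Apply the ergodic theorem to disjoint horizontal translates of this subgraph. The Burton--Keane count shows that, with high probability, the configuration outside $[-L,L]^2$ has at least $cL$ infinite clusters adjacent to this box. Each of them visits every layer $\{t\le|x|_\infty<t+R\}$ with $L+2R\le t\le2L$.

For a large constant $b$, each layer is covered by $cL/2$ squares of side $b$. So order $L$ of these squares meet two different clusters. Hence, for any fixed $\ell$ and for $L$ large, at least $c'L^2$ vertices $z\in[-3L,3L]^2$ have the following property: the configuration in the disc of radius $\ell$ about $z$ has two distinct clusters going from distance $2b$ to distance $\ell-R$. Here $c'$ does not depend on $\ell$.

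As the height of $z$ grows, the probability of this property tends to its value under $\phi_\G$. That value tends to $0$ as $\ell\to\infty$, by uniqueness in $\G$. This is a contradiction.

The infinite cluster is therefore unique. The numbers $\theta_i:=\phi_\bH[x_i\lr\infty]$ are bounded below. Uniqueness and tail triviality give $S^\bH_A=\prod_{x_i\in A}\theta_i+o(1)$ for every even $A\subset X$. Since $\Pf([\theta_i\theta_j]_{i<j})=\prod_i\theta_i$, the theorem follows. \qed

\section{Circuits without symmetry, an existence result}\label{sec:circ}

We now prove Theorem~\ref{thm:circ}. Its statement is unaffected by affine maps, so we assume that $\mathbb L=\Z^2$ and $0\in V$. For $v\in\Z^2$, put $g(v):=S^\G_{0v}$. Let
\[
\beta_0:=\sup\Big\{\beta:\sum_vg(v)<\infty\Big\}\le\beta_c .
\]
We work at $\beta\in[\beta_0/2,\beta_0)$ and let $\beta$ increase to $\beta_0$. \emph{All constants are independent of $\beta$.}

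\subsection{Choice of a scale}

Let $g_1\ge g_2\ge\cdots$ be the values of $g$, listed with multiplicity. Choose $N$ maximizing $k^{2/3}g_k$ over $k$, and set $s:=g_N$. Then $g_k\le s(N/k)^{2/3}$ for all $k$. Consequently, for $t>0$ and finite $W\subset\Z^2$,
\begin{equation}\label{eq:weak}
|\{g\ge ts\}|\le t^{-3/2}N,\qquad\sum_{v\in W}g(v)\le3sN^{2/3}|W|^{1/3},\qquad\sum_v\min\Big\{1,\frac{g(v)^2}{s^2}\Big\}\le4N .
\end{equation}
Also $s\ge N^{-2/3}$, because $g_1=1$.

We have $N\to\infty$ as $\beta\uparrow\beta_0$. Indeed, the Simon--Lieb inequality \cite{Sim,Lie} has the classical consequence that $\sum_{|v|\le\ell}g(v)\ge c\ell$ for all $\ell$ at $\beta_0$. Free correlations are left-continuous in $\beta$. If $N$ stayed bounded along a sequence, \eqref{eq:weak} would bound this sum by $C\ell^{2/3}$.

Let $\Sigma:=\{g\ge s\}+\{0,e_1,e_2\}$. Choose $u_1,u_2\in\Sigma$ maximizing the area
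\[
\mathsf a:=|u_1\wedge u_2|\ge1 .
\]
By Griffiths' inequality, $g(u_i)\ge cs$. Let $\|z\|:=\max_i|z\wedge u_i|/\mathsf a$ be the supremum norm in the basis $(u_1,u_2)$. A ball of radius $t$ for this norm contains at most $(2t+1)^2\mathsf a$ points of $\Z^2$. By maximality, $\Sigma$ lies in the unit ball. Hence
\[
N\le9\mathsf a\qquad\text{and}\qquad\delta:=\max_{|z|\le1}\|z\|=\max_i|u_i|/\mathsf a\le2 .
\]

A \emph{strand of type} $i\in\{1,2\}$ is a random finite connected subgraph $K$ with $\partial K=\{0,u_i\}$, with law $\rho_\G(K)/g(u_i)$. This is a probability law. It is the limit in \eqref{eq:cl}, and no mass escapes, since the finite-volume weight of the $K$ reaching distance $\ell$ is at most $\phi_\G[0\text{ is connected to distance }\ell]$, which tends to $0$.

Two subgraphs are \emph{near} if their drawings are at Euclidean distance at most $1$. They are then joined by a path of bounded length. Set
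\[
I(K,K'):=\{v\in\Z^2:K\text{ is near }K'+v\}=-I(K',K).
\]

\begin{lemma}\label{lem:shape}
Strands $K,K'$ of different types always satisfy $|I(K,K')|\ge\mathsf a$, and $\mathsf a\le CN$. There is a constant $C_0$ such that a strand lies in $\{\|z\|\le C_0\}$ with probability at least $1/2$. Finally, $\delta\to0$ as $\beta\uparrow\beta_0$.
\end{lemma}

\begin{proof}
Let $K,K'$ be independent strands of types $i,j$. Apply sprinkling and \eqref{eq:sw} to currents with sources $\{0,u_i\}$ and $\{v,v+u_j\}$, on finite graphs increasing to $\G$. This gives
\[
g(u_i)g(u_j)\,\mathbb P[v\in I(K,K')]\le C\,g(v)\,g(v+u_j-u_i).
\]
Since $\min\{1,xy\}\le\min\{1,x^2\}+\min\{1,y^2\}$, the last bound in \eqref{eq:weak} yields
\begin{equation}\label{eq:up}
\mathbb E|I(K,K')|\le CN .
\end{equation}

Next, let $w\in\Z^2$ be within distance $1$ of $K$. We claim that
\begin{equation}\label{eq:low}
|I(K,K')|\ge|w\wedge u_j| .
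\end{equation}
We may assume that $w$ and $u_j$ are linearly independent. Take a curve from $0$ to $w$ staying within distance $1$ of $K$, and a curve from $0$ to $u_j$ in $K'$. On the torus $\R^2/(\Z w+\Z u_j)$, they project to loops with intersection number $\pm1$. So they meet, however the second is translated. Thus $I(K,K')$ meets every coset of $\Z w+\Z u_j$ in $\Z^2$, which proves \eqref{eq:low}.

Taking $w=u_i$ and $j\ne i$ gives the first two assertions. Using both values of $j$, we see that the maximum of $\|w\|$ over such $w$ has expectation at most $CN/\mathsf a\le9C$. Markov's inequality and $\delta\le2$ give $C_0$.

Finally, suppose that $|u_i|\ge\delta_0\mathsf a$ along a sequence $\beta\uparrow\beta_0$, for some $\delta_0>0$. The subgraph $H$ induced by $\{\|z\|\le C_0\}$ then lies in a strip of width $2C_0/\delta_0$, while $|u_i|\ge\delta_0N/9$. By finite energy, $S^H_{0u_i}$ is exponentially small in $N$. On the other hand, $\rho_H\ge\rho_\G$ gives $S^H_{0u_i}\ge g(u_i)/2\ge cN^{-2/3}$. This is a contradiction.
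\end{proof}

\subsection{Crossing a rectangle in the long direction}

From now on we use coordinates in the basis $(u_1,u_2)$. For a constant $L$, let $T$ be the subgraph induced by $[-5L,5L]\times[L,3L]$. Let $U$ and $U'$ be its sets of vertices with first coordinate at most $-3L$ and at least $3L$, respectively. Quarter turns of these regions, in the same coordinates, define three more triples $(T,U,U')$.

\begin{proposition}\label{prop:cross}
There are constants $L\ge4$ and $c>0$ such that, for $\beta$ close to $\beta_0$, each of the four triples satisfies $\phi_T[U\lr U']\ge c$.
\end{proposition}

\begin{proof}
We treat the first triple. For the others, only the starting point and the drift in Step 1 change.

\medskip\noindent\textbf{Step 1: Steering a chain of independent strands.}
Call a strand \emph{confined} if it lies in $\{\|z\|\le C_0\}$. For confined $K,K'$ of types $1,2$, choose a set $I_0(K,K')\subset I(K,K')$ of exactly $\mathsf a$ elements. Put $I_0(K',K):=-I_0(K,K')$. All these elements have bounded norm.

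Let $\bar v$ and $\Gamma$ be the mean and the covariance matrix of the uniform law on one of these sets. Then $\Gamma\ge c\,\mathrm{Id}$ once $\delta$ is small. Indeed, add an independent uniform point of the unit cell of $\Z^2$. In our coordinates, the result is uniform on a bounded set of area $1$, so its variance in every direction is bounded below. The added point contributes only $O(\delta^2)$.

It follows that there is $c_0>0$ such that, for $\|w\|\le c_0$, the function
\[
v\longmapsto1+(v-\bar v)^{\mathsf T}\Gamma^{-1}w
\]
takes values in $[0,2]$ on the set. It is the density, with respect to the uniform law, of a law with mean $\bar v+w$.

Take $w=(c_0,0)$, a large integer $m$, and $L:=c_0m/8$. Let $K_0,\dots,K_m$ be independent strands of alternating types, conditioned to be confined. Let $v_0$ be uniform among the $\mathsf a$ lattice points in $(-4L,2L)+[0,1)^2$. Given the strands, choose the increments $v_{i+1}-v_i$ independently, according to the tilted laws on $I_0(K_i,K_{i+1})$. Consecutive translates $K_i+v_i$ are then near.

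The increments are bounded. Those of even index are independent, and so are those of odd index. By the antisymmetry of $I_0$, two consecutive increments have total mean $2w$. Kolmogorov's inequality gives
\[
\max_i\|v_i-v_0-iw\|\le C\sqrt m
\]
with probability at least $1/2$. Fix $m$ so large that $C\sqrt m+C_0+4\le L$. On this event $v_0\in U$ and $v_m\in U'$, and all the translated strands lie in the rectangle, at $\|\cdot\|$-distance at least $1$ from its sides.

\medskip\noindent\textbf{Step 2: Extracting a minimal chain.}
Among these translates, choose a shortest sequence from the first to the last in which consecutive members are near. Non-consecutive members are then vertex-disjoint. There are boundedly many possible sequences of indices, so one of them occurs with probability at least $c$. Let $k\ge2$ be its length and $\tau_1,\dots,\tau_k$ the types of its members.

Let $\mathbf v=(v_1,\dots,v_k)$ be lattice points of $T$ with $v_1\in U$ and $v_k\in U'$. Take independent, unconditioned strands of types $\tau_1,\dots,\tau_k$, and translate them by $v_1,\dots,v_k$. Let $q(\mathbf v)$ be the probability that
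\begin{itemize}
\item they lie in the rectangle, at $\|\cdot\|$-distance at least $1$ from its sides;
\item consecutive ones are near, and non-consecutive ones are vertex-disjoint.
\end{itemize}
In Step 1, each value of the whole chain has probability at most $C\mathsf a^{-(m+1)}$ times the product of the probabilities of its strands. Each position takes at most $C\mathsf a$ values. Summing out the discarded members gives
\begin{equation}\label{eq:q}
\sum_{\mathbf v}q(\mathbf v)\ge c\,\mathsf a^k .
\end{equation}

The endpoints of the $j$-th strand are $v_j$ and $v_j+u_{\tau_j}$. Call $\mathbf v$ \emph{sparse} if $g(x-y)\le ts$ whenever $x$ and $y$ are endpoints of different strands. By \eqref{eq:weak}, at most $Ct^{-3/2}\mathsf a^k$ tuples are not sparse. Fix the constant $t$ so large that \eqref{eq:q} still holds, with a smaller $c$, for the sum over sparse tuples.

\medskip\noindent\textbf{Step 3: From the chain to two currents.}
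Let $\mathbf v$ be sparse, with $q(\mathbf v)>0$. Let $A_1$ and $A_2$ be the sets of endpoints of the strands of odd and of even rank. Strands of the same parity are vertex-disjoint, so \eqref{eq:attr} applies to each of the two families.

By \eqref{eq:attr} and \eqref{eq:cl}, the quantity $q(\mathbf v)\prod_jg(u_{\tau_j})$ is at most $S^T_{A_1}S^T_{A_2}$ times the probability, under $\bP_T^{A_1}\otimes\bP_T^{A_2}$, that the source clusters of the two odd parts form such a chain. For small $\delta$, the bounded paths joining consecutive members lie in $T$. Sprinkling thus connects all the sources with conditional probability at least $c$.

Applying \eqref{eq:sw} with $B=A_1\Delta\{v_1,v_k\}$, we get
\[
q(\mathbf v)\prod_jg(u_{\tau_j})\le C\,S^T_{v_1v_k}\,S^T_{A_1\Delta A_2\Delta\{v_1,v_k\}} .
\]
Bound the last factor by the sum over pairings of the other $2k-2$ endpoints. A pair from the $j$-th strand contributes at most $g(u_{\tau_j})$, and any other pair at most $ts$. Since $g(u_i)\ge cs$, this factor is at most $Cs^{-1}\prod_jg(u_{\tau_j})$. Therefore $S^T_{v_1v_k}\ge c\,s\,q(\mathbf v)$.

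Sum over sparse $\mathbf v$. There are at most $C\mathsf a^{k-2}$ choices of the intermediate points, so
\begin{equation}\label{eq:first}
\sum_{x\in U\cap\Z^2}\ \sum_{y\in U'\cap\Z^2}S^T_{xy}\ge c\,s\,\mathsf a^2 .
\end{equation}

\medskip\noindent\textbf{Step 4: Second moment.}
As in \cite[Section 5.3]{ADTW}, let $Y$ be the number of pairs in \eqref{eq:first} which are connected in $\omega$. Then $\phi_T[Y]\ge cs\mathsf a^2$. The probability that two given pairs are both connected is at most the corresponding four-point function. By \eqref{eq:gauss}, \eqref{eq:weak} and $N\le9\mathsf a$,
\[
\phi_T[Y^2]\le3\Big(\sum_{x,y\in T\cap\Z^2}g(x-y)\Big)^2\le C(s\mathsf a^2)^2 .
\]
The Cauchy--Schwarz inequality gives $\phi_T[Y>0]\ge c$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:circ}}

Let $H$ be the subgraph induced by $\{L/2\le\|z\|\le6L\}$. By Proposition~\ref{prop:cross}, monotonicity and the FKG inequality, the four rectangles are all crossed with $\phi_H$-probability at least $c^4$.

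The drawings of crossings of two adjacent rectangles meet in their common corner square. For small $\delta$, they can be joined there by a path of $H$ of bounded length. The four crossings and four such paths contain a closed walk which winds once about the origin. Hence they contain a surrounding circuit. By Lemma~\ref{lem:glue}, such a circuit is open with $\phi_H$-probability at least $c'>0$.

Since $\delta\to0$, the graph $H$ avoids any given Euclidean disc once $\beta$ is close to $\beta_0$. Now use periodicity, and monotonicity in the graph and in $\beta$. For every $\ell$ there is $\ell'$ such that, for all $z$ and all $\beta\ge\beta_0$, the free measure on $\mathbb A_z(\ell,\ell')$ has a circuit surrounding $z$ with probability at least $c'$. The free measure on a wide annulus dominates the product of the free measures on many disjoint such annuli. The theorem follows. \qed

\section{Discussion}\label{sec:disc}

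The complete statement one would like is Theorem~\ref{thm:dom} without \eqref{eq:C}. We have removed this hypothesis only for the half-plane. It is used only in Proposition~\ref{prop:bdry}, and it is expected always to hold; see \cite[Question 7.1]{ADTW}. Wu and Yang \cite{WY} recently proved continuity for nearest-neighbor random-cluster models with $1<q<2$ in dimensions $d\ge3$, but the exponent in their comparison of free and wired connections vanishes at the Ising value $q=2$.

\begin{question}
Can Theorem~\ref{thm:dom} be proved without first establishing the continuity of the phase transition?
\end{question}

Our arguments give no rate of convergence. One obstacle is that we do not bound the eccentricity of the parallelogram spanned by $u_1$ and $u_2$.

\begin{question}
Does this eccentricity stay bounded as $\beta\uparrow\beta_c$? Is the error in Theorem~\ref{thm:half} polynomially small for all couplings satisfying (i)--(iii)?
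\end{question}

\appendix
\section{A gluing lemma}

In non-planar models, paths are usually glued by surgery along a minimal path; see \cite{DST} and \cite[Appendix B]{ADTW}. We choose the paths through uniform subgraphs instead, as suggested by the coupling of \cite{GJ}. Closing a circuit then needs no extra argument.

\begin{lemma}\label{lem:glue}
Let $T_1,\dots,T_k$ be subgraphs of a finite graph $H\subset\G$, and let $U_i,U_i'$ be disjoint sets of vertices of $T_i$. Let $E$ be the event that each $T_i$ contains an open path from $U_i$ to $U_i'$. Let $F$ be an increasing event. Suppose that any union of $k$ such paths can be completed to a configuration in $F$ by adding at most $\ell$ edges. Then
\[
\phi_H[F]\ge\Big(\frac{\kappa}{2^k+\kappa}\Big)^{\ell}\phi_H[E],\qquad\kappa:=\min_e\tfrac12\big(e^{2\beta J_e}-1\big).
\]
\end{lemma}

\begin{proof}
Let $\mathcal A_i$ be the family of edge sets in $T_i$ whose odd-degree vertices all lie in $U_i\cup U_i'$, with an odd number of them in $U_i$. This is an affine space over $\Z/2\Z$. It contains every path from $U_i$ to $U_i'$, and each of its elements contains such a path.

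Let $n_i(\omega)$ be the number of elements of $\mathcal A_i$ contained in $\omega$. Forbidding an edge imposes one linear equation. So $n_i(\omega\cup\{e\})\le2n_i(\omega)$ whenever $n_i(\omega)>0$.

Sample $\omega$ from $\phi_H[\,\cdot\,|E]$. Then choose $\eta_i\in\mathcal A_i$ uniformly among the elements contained in $\omega$, independently for each $i$. Given $(\eta_i)$, the law of $\omega$ is proportional to
\[
\phi_H[\omega]\ \mathbb I\big[\omega\supset\textstyle\bigcup_i\eta_i\big]\ \prod_in_i(\omega)^{-1}.
\]
Opening an edge multiplies this weight by at least $2^{-k}\kappa$. So every edge is open with conditional probability at least $\kappa/(2^k+\kappa)$, given the states of all other edges.

Choose a crossing path in each $\eta_i$, and then the additional edges, as functions of $(\eta_i)$. These edges are all open with conditional probability at least $(\kappa/(2^k+\kappa))^\ell$, and in that case $F$ occurs.
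\end{proof}

\end{document}
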